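\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{\mathbbl{\Delta}}
\DeclareMathOperator{\WCart}{WCart}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\nil}{\mathrm{nil}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
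\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Twisted Sen operators on the prismatization of $\mathcal{O}_K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=\Spf(\OK)$. For $n\le 1+\frac{p-1}{e}$, Liu classified quasi-coherent complexes on the thickening $X_n^\Prism$ of the Hodge--Tate stack by modules with a connection over $W(k)[[u]]/E^n$. We twist the Leibniz rule by an automorphism and remove the bound on $n$ in three cases: for unramified $K$, for tamely ramified $K$ if $p\ge3$, and for a generic Eisenstein polynomial $E$ of any degree if $p\ge5$. For odd $p$ and arbitrary $K$ we obtain the range $n\le p^2$. The charts we use for ramified $K$ are built from a highly ramified $\Z_p$-extension instead of a prism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$, and let $X=\Spf(\OK)$. Choose a uniformizer $\pi$ with Eisenstein polynomial $E(u)$ of degree $e$, and let $d$ be the $\pi$-adic valuation of the different $E'(\pi)$. Put $\fS=W(k)[[u]]$ and $\fS_n=\fS/E^n$, with $\fS_\infty=\fS$.

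Bhatt and Lurie \cite{BL22a} described quasi-coherent complexes on the Hodge--Tate locus of the Cartier--Witt stack $\WCart$ by a Sen operator. Ansch\"utz, Heuer and Le Bras \cite{AHLB22} did the same for $X^\HT$. Liu \cite{Liu24} then introduced the thickenings $X^\HT=X_1^\Prism\subset X_2^\Prism\subset\cdots\subset X_\infty^\Prism=X^\Prism$. Complexes on $X_n^\Prism$ are prismatic crystals with coefficients in $\mathcal O_\Prism/\cI^n$, and he classified them by $\fS_n$-modules with a connection along $E\frac{d}{du}$ when $n\le 1+\frac{p-1}{e}$. This range is $n\le p$ for $\WCart$, and it is only $n=1$ once $e\ge p$.

For the cyclotomic rings $W(k)[\zeta_{p^r}]$ with $p^r>2$, the $q$-prism gives a classification for all $n$ by a $q$-connection. This is due to Gros, Le Stum and Quir\'os \cite{GLQ23} for vector bundles and $r=1$, and to Liu \cite{Liu25} in general. For other fields, \cite{Liu25} presents $\OK$ as a complete intersection over a cyclotomic ring, if necessary after adjoining $\zeta_p$. The resulting description has several operators, and its coefficient ring is a prismatic envelope.

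We show that one operator on a module over $\fS_n$ suffices much more generally. For $a$ in the maximal ideal of $\fS$, define a $W(k)$-linear automorphism and a twisted derivation of $\fS$ by
\[
\sigma(u)=u+aE(u),\qquad \partial=\frac{\sigma-1}{a},
\]
where $\partial=E\frac{d}{du}$ if $a=0$. Let $\Lambda_n=\fS_n[\partial;\sigma]$ be the Ore extension. Thus a $\Lambda_n$-module is an $\fS_n$-module with an operator satisfying
\[
\partial(fy)=\sigma(f)\partial(y)+\partial(f)y .
\]

\begin{theorem}\label{main}
Let $1\le n\le\infty$, and assume one of the following.
\begin{enumerate}
\item $K$ is unramified, and $p$ is any prime.
\item $p$ is odd and $d+1\le 2e-\frac{2e}{p-1}$.
\item $p$ is odd and $n\le p^2$.
\end{enumerate}
Then there are an element $a$, a faithfully flat cover $\rho\colon\Spf(\fS_n)\to X_n^\Prism$ and a fully faithful functor
\[
\beta_n\colon\cD(X_n^\Prism)\longrightarrow\cD(\Lambda_n),\qquad \cE\mapsto(\rho^*\cE,\partial).
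\]
An object $M$ lies in its essential image if and only if
\begin{itemize}
\item $M$ is $(p,E)$-complete, and
\item $\partial^p-E'(\pi)^{p-1}\partial$ acts locally nilpotently on $H^*(M\otimes^{\mathbb L}_{\fS_n}k)$.
\end{itemize}
Moreover $R\Gamma(X_n^\Prism,\cE)=\fib(\partial\colon\rho^*\cE\to\rho^*\cE)$. In cases \textup{(1)} and \textup{(2)}, $a$ does not depend on $n$.
\end{theorem}

\begin{remark}
Condition (2) holds for every tamely ramified $K$, since then $d+1=e$. If $p\ge5$, it also holds whenever the coefficient of $u$ in $E$ is not divisible by $p^2$, since then $d\le e$. So it holds for a generic Eisenstein polynomial of each degree, including the degrees divisible by $p$.
\end{remark}

\begin{remark}
Take $K=\mathbb Q_p$ and $\lambda=E(u)$. Then $\partial(\lambda^i)=(1+q+\dots+q^{i-1})\lambda^i$ with $q=1+a$. So \cite[Theorem 1.1]{Liu24} holds for all $n$, and for $\WCart$ itself, once its rule $\lambda^i\mapsto i\lambda^i$ is replaced by this $q$-analogue. For $p=2$ one can take $q=\lambda^2-3$. For odd $p$, \cite[Theorem 3.8.3]{BL22a} and \cite{Liu25} embed $\cD(\WCart)$ in a fiber product of equivariant categories. The classification in \cite{Liu25} excludes $\Z_2$.
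\end{remark}

\begin{remark}
The twist is necessary. The bound $n\le1+\frac{p-1}{e}$ was known to be optimal for the Breuil--Kisin prism (see the introduction of \cite{Liu25}). Proposition \ref{sharp} shows that it is optimal for every chart with $a=0$, whether or not the chart comes from a prism.
\end{remark}

\begin{remark}
We do not prove the theorem for all $K$ and all $n$. The remaining cases are ramified $K$ when $p=2$, and $n>p^2$ when the inequality in (2) fails. That inequality is used only in \S\ref{exact}, to pass from an approximate solution to an exact one.
\end{remark}

The passage from a chart to a classification follows the strategy of \cite{BL22a} and \cite{Liu24}, with the twisted dual numbers of \cite{Liu25}. The main new step is to find the chart when $K$ is ramified. We choose a $\Z_p$-extension of $K$ with essentially the largest possible ramification, and we approximate the action of a generator on uniformizers of all its layers by a single power series. This is related to lifting the field of norms, as studied by Berger \cite{Ber14} and Cais--Davis \cite{CD15}. Berger showed that a lift to a power series ring which commutes with a Frobenius lift imposes strong conditions on the extension. We avoid these conditions by using a different Frobenius lift at each layer. Such a sequence of lifts need not define a prism, but it still defines a point of $X^\Prism$.

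\subsection*{Outline}
Section 2 defines twisted charts and deduces the classification from their existence. Section 3 constructs them for unramified $K$ and treats the case $a=0$. Section 4 constructs them for ramified $K$.

\subsection*{Notations and conventions}
\begin{itemize}
\item If $e=1$ we take $\pi=-p$. The maximal ideal of $\fS$ is $\mathfrak m$, and $f'=df/du$. Completeness is meant in the derived sense.
\item A Frobenius lift is a continuous endomorphism of $\fS$ that extends the Frobenius $\varphi_k$ of $W(k)$ and lifts the $p$-th power map.
\item A Witt vector $x$ has components $x_i$ and ghost components $w_i(x)$. For a $W(k)$-algebra $S$, we give $W(S)$ its canonical $W(k)$-algebra structure. Thus $w_i(E(x))=E^{(i)}(w_i(x))$, where $E^{(i)}$ is obtained by applying $\varphi_k^i$ to the coefficients of $E$.
\item We use Dwork's lemma: if $\varphi$ is a Frobenius lift, then $(y_i)$ is the ghost vector of an element of $W(\fS)$ if and only if $y_{i+1}\equiv\varphi(y_i)\bmod p^{i+1}$ for all $i$.
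\item The polynomial $E_1$ is defined by $E(T')-E(T)=(T'-T)E_1(T,T')$.
\end{itemize}

\section{Twisted charts of the truncated prismatization}

\subsection{Twisted connections}
Fix $a\in\mathfrak m$. Let $B=\fS[\epsilon]/(\epsilon^2-a\epsilon)$ and $B_n=B/E^n$. Let $\iota\colon\fS\to B$ be the inclusion, and let $\tau\colon\fS\to B$ be the continuous $W(k)$-algebra map with $\tau(u)=u+E\epsilon$. Then $\tau(f)=f+\partial(f)\epsilon$ and $\partial(\fS)\subset E\fS$. Both maps induce finite free maps $\fS_n\to B_n$.

\begin{lemma}\label{ore}
$\cD(\Lambda_n)$ is equivalent to the $\infty$-category of objects $M\in\cD(\fS_n)$ equipped with a $B_n$-linear map $\tau^*M\to\iota^*M$ and an identification of its reduction modulo $\epsilon$ with the identity.
\end{lemma}

\begin{proof}
By adjunction, such a structure is a section $1+\epsilon\partial$ of $\tau_*\iota^*M\to M$, and the fiber of this map is $\sigma_*M$. These objects form a presentable stable $\infty$-category whose forgetful functor is conservative and preserves colimits. The mapping complex from $M$ to $N$ is the fiber of
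\[
\RHom_{\fS_n}(M,N)\to\RHom_{\fS_n}(M,\sigma_*N),\qquad \phi\mapsto\partial\phi-\phi\partial .
\]
For $M=\Lambda_n=\bigoplus_r\fS_n\partial^r$, this is the endomorphism $(y_r)\mapsto(\partial y_r-y_{r+1})$ of $\prod_{r\ge0}N$, whose fiber is $N$. Hence $\Lambda_n$ is a compact generator with the expected endomorphism ring, and \cite[Theorem 7.1.2.1]{Lur17} applies.
\end{proof}

In particular $\RHom_{\Lambda_n}(\fS_n,M)=\fib(\partial)$. Also $\cD(\Lambda_n)$ has a tensor product over $\fS_n$, on which $\partial$ acts by $\partial\otimes1+1\otimes\partial+a\,\partial\otimes\partial$. Let $\cD_\nil(\Lambda_n)$ be the full subcategory defined by the two conditions of Theorem \ref{main}. It is stable and closed under completed colimits.

\subsection{Charts}
A Witt vector is \emph{distinguished} if its component of index $1$ is a unit.

\begin{definition}\label{chart}
A \emph{twisted chart} of $X_n^\Prism$ with parameter $a$ is a pair $x\in W(\fS_n)$, $c\in W(\epsilon B_n)$ such that $x_0=u$, $c_0=\epsilon$, $E(x)$ is distinguished, and
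\begin{equation}\label{charteq}
\tau(x)=x+E(x)c\quad\text{in }W(B_n).
\end{equation}
If $p=2$ and $e=1$, we also require $a(\pi)\in4\OK$.
\end{definition}

Fix a twisted chart. The Cartier--Witt divisor $E(x)$, together with the map $\OK=W(k)[T]/E(T)\to W(\fS_n)/E(x)$ sending $T$ to $x$, defines
\[
\rho\colon\Spf(\fS_n)\to X_n^\Prism .
\]
By \eqref{charteq} we have $\tau(E(x))=bE(x)$ for the unit $b=1+cE_1(x,\tau(x))$. Multiplication by $b$ identifies the divisors of $\rho\circ\tau$ and $\rho\circ\iota$, and $c$ is a homotopy between the two maps from $\OK$. We get an isomorphism $\rho\circ\tau\simeq\rho\circ\iota$ which is the identity modulo $\epsilon$. By Lemma \ref{ore}, pullback along $\rho$ lifts to a functor $\beta_n$ to the complete objects of $\cD(\Lambda_n)$. It preserves completed colimits and completed tensor products.

By \cite[Proposition 9.5, Example 9.6]{BL22b}, $X^\HT\to X$ is a gerbe banded by the commutative group
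\[
G=\{(b,c)\in\mathbb G_m^\sharp\ltimes\mathbb G_a^\sharp : b=1+E'(\pi)c\}.
\]
Its coordinate ring is the completed divided power algebra over $\OK$ in $Y=c_0$. Modulo $E$, the map $\rho$ is a section of this gerbe and $\tau=\iota$. The above isomorphism then becomes the point of $G(B_1)$ with $Y=\epsilon$. As $B_1$ is $p$-torsion free, this point is given by
\begin{equation}\label{point}
Y^r/r!\longmapsto \frac{a(\pi)^{r-1}}{r!}\,\epsilon\qquad(r\ge1).
\end{equation}
In particular these coefficients lie in $\OK$.

\begin{lemma}\label{flat}
The map $\rho$ is affine and faithfully flat.
\end{lemma}

\begin{proof}
We may check this after base change along the affine faithfully flat cover given by the Breuil--Kisin prism. Let $\Spf(H)$ be the fiber product of the two maps. Then $H$ is completely flat over the source of $\rho$. The two images of $E$ in $H$ differ by a unit, so $H\otimes^{\mathbb L}_{\fS_n}\OK=H/E$ for either $\fS_n$-algebra structure. Finally, $H/E$ is the coordinate ring of a $G$-torsor over $X$, so it is completely faithfully flat over $\OK$.
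\end{proof}

\begin{lemma}\label{regular}
On the regular representation $\mathcal O(G_k)$, the operator $\partial$ is surjective with kernel $k$, and $\partial^p-E'(\pi)^{p-1}\partial$ is locally nilpotent.
\end{lemma}

\begin{proof}
Both assertions hold for the Sen operator $\Theta=(1+E'(\pi)Y)\frac{d}{dY}$; see \cite[Theorem 2.5, Lemma 2.6]{AHLB22}. If $e=1$, the coefficients in \eqref{point} vanish in $k$ for $r\ge2$, so $\partial=\Theta$. If $e\ge2$, then $G_k=\mathbb G_a^\sharp$ and $\Theta$ is locally nilpotent. Taylor's formula gives $\partial=\sum_{r\ge1}\frac{a(\pi)^{r-1}}{r!}\Theta^r$, which is $\Theta$ times a unit of $k[[\Theta]]$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{class}
Given a twisted chart, $\beta_n$ is an equivalence $\cD(X_n^\Prism)\simeq\cD_\nil(\Lambda_n)$, and $R\Gamma(X_n^\Prism,\cE)=\fib(\partial\colon\rho^*\cE\to\rho^*\cE)$.
\end{theorem}

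\begin{proof}
The groups $H^*(\rho^*\cE\otimes^{\mathbb L}k)$ are representations of $G_k$, so they embed in sums of copies of $\mathcal O(G_k)$. By Lemma \ref{regular}, $\beta_n$ lands in $\cD_\nil(\Lambda_n)$.

Next consider the natural map $R\Gamma(X_n^\Prism,\cE)\to\fib(\partial)$. Suppose that $\cE=\rho_*N$ with $N$ a complete $\fS_n$-complex. Both sides are then complete $\fS_n$-complexes through $N$, and they commute with completed colimits in $N$. Since $k$ generates the complete derived category, we may take $N=k$. In that case the map is an equivalence by Lemma \ref{regular}. A general $\cE$ is the totalization of $(\rho_*\rho^*)^{\bullet+1}\cE$. This cosimplicial object splits after applying $\rho^*$, so both sides preserve its totalization. This proves the formula for cohomology.

Let $\cI$ be the Hodge--Tate line bundle. We claim:
\begin{equation}\label{detect}
\text{if }M\in\cD_\nil(\Lambda_n)\text{ and }\RHom(\beta_n(\cI^r),M)=0\text{ for all }r\in\Z,\text{ then }M=0.
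\end{equation}
The hypothesis says that $\partial$ is an equivalence on every $M\otimes\beta_n(\cI^r)$. The structure sheaf of $X^\HT$ is resolved by $\cI\to\mathcal O$ if $n=\infty$, and otherwise by
\[
\cdots\to\cI^{2n}\to\cI^{n+1}\to\cI^n\to\cI\to\mathcal O.
\]
Hence $\partial$ is an equivalence on $M\otimes\beta_n(\cI^r)\otimes^{\mathbb L}\OK$. Taking the cone of $\pi$ gives the same for $M\otimes\beta_n(\cI^r)\otimes^{\mathbb L}k$. On $\beta_n(\cI)\otimes k$, the operator $\partial$ acts by $E'(\pi)$. Thus $\partial+rE'(\pi)$ is bijective on $H^*(M\otimes^{\mathbb L}k)$ for every $r$. The product of these operators over $0\le r<p$ is locally nilpotent, so $M\otimes^{\mathbb L}k=0$. By completeness $M=0$.

The formula for cohomology, applied to twists of $\mathcal F$, shows that
\[
\RHom(\cE,\mathcal F)\to\RHom(\beta_n\cE,\beta_n\mathcal F)
\]
is an equivalence for $\cE=\cI^r$. Together with \eqref{detect} and Lemma \ref{flat}, this shows that the $\cI^r$ generate $\cD(X_n^\Prism)$ under shifts and colimits. Therefore $\beta_n$ is fully faithful. By \eqref{detect} again, its image generates $\cD_\nil(\Lambda_n)$, so it is an equivalence.
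\end{proof}

It remains to construct twisted charts in the three cases of Theorem \ref{main}.

\section{Twisted Sen operators on the Cartier--Witt stack}

We first reduce \eqref{charteq} to a statement about ghost components. This reduction is valid for every $K$.

\begin{lemma}\label{ghost}
Let $a\in\mathfrak m\setminus p\fS$. Let $x\in W(\fS)$ have $x_0=u$ and $E(x)$ distinguished, and put $P_i=w_i(E(x))$. If an element of $W(\epsilon B)$ has ghost components $P_iy_i\epsilon$ with $y_i\in\fS$, then it equals $E(x)c$ for some $c\in W(\epsilon B)$ with ghost components $y_i\epsilon$.

In particular, if $\partial(w_i(x))\in P_i\fS$ for all $i$, then \eqref{charteq} has a solution with $c_0=\epsilon$ for $n=\infty$, hence for all $n$.
\end{lemma}

\begin{proof}
The map $\epsilon\mapsto a$ identifies $\epsilon B$ with $a\fS$. So both $(P_i)$ and $(P_iy_ia)$ satisfy Dwork's congruences. Since $P_i\equiv u^{ep^i}\bmod p$ is a nonzerodivisor modulo every power of $p$, the sequence $(y_ia)$ satisfies them too. Let $c\in W(\fS)$ be the corresponding Witt vector. The ring $\fS/a$ is $p$-torsion free and the ghost components of $c$ vanish in it, so $c\in W(a\fS)$.

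For the last assertion, apply this to $\tau(x)-x$. Its ghost components are $\partial(w_i(x))\epsilon$, and $\partial(u)=P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(1)}]
Here $E=u+p$. We give a Frobenius lift $\varphi$ and an automorphism $\sigma$ commuting with it.

For odd $p$, take the Lubin--Tate group over $\Z_p$ with $[p](T)=pT+T^p$, and put $u=T^{p-1}$. This is a form of the $\mathbb F_p^\times$-invariant part of the $q$-prism used in \cite[\S3.8]{BL22a}. The series $[p]$ and $[1+p]$ commute with $\mu_{p-1}$, so they induce commuting maps
\[
\varphi(u)=uE^{p-1},\qquad\sigma(u)=[1+p](T)^{p-1}.
\]
The difference $[1+p](T)-T$ is a unit multiple of $[p](T)=TE$. Hence $\sigma(u)=u+aE$ with $a$ a unit multiple of $u$.

For $p=2$, put $u=T+T^{-1}-2$. The maps $T\mapsto T^2$ and $T\mapsto T^3$ induce
\[
\varphi(u)=u(u+4),\qquad\sigma(u)=u(u+3)^2=u+aE,\qquad a=u(u+4).
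\]
Here $a(\pi)=-4$, as Definition \ref{chart} requires.

In both cases $a\notin p\fS$ and $a$ divides $\varphi(a)$. Let $x$ have ghost components $\varphi^i(u)$. Then $E(x)$ is distinguished, since $\varphi(E)$ has constant term $p$. Moreover $\partial(w_i(x))=(\varphi^i(a)/a)P_i$. Lemma \ref{ghost} and Theorem \ref{class} finish the proof.
\end{proof}

\begin{proposition}\label{sharp}
For any $K$, if $X_n^\Prism$ has a twisted chart with $a=0$, then $n\le1+\frac{p-1}{e}$.
\end{proposition}

\begin{proof}
Lift $x$ to $W(\fS)$ with $x_0=u$, and put $P_1=w_1(E(x))$. Apply $w_1$ to \eqref{charteq}, use $\epsilon^2=0$, and divide by $p$. This gives
\[
E\cdot(u^{p-1}+x_1')\in(P_1,E^n).
\]
Since $P_1-E^p$ is $p$ times a unit, $\fS/P_1$ is a discrete valuation ring in which $u$, $E$ and $p$ have valuations $1$, $e$ and $pe$. The coefficient of $u^{p-1}$ in $u^{p-1}+x_1'$ is a unit, so this element has valuation at most $p-1$. Hence $en\le e+p-1$.
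\end{proof}

\section{Twisted Sen operators for ramified fields}

In this section $p$ is odd and $e\ge2$.

\subsection{A highly ramified tower}

\begin{lemma}\label{tower}
There is a totally ramified $\Z_p$-extension of $K$ whose first ramification break $t$ satisfies
\[
\frac{pe}{p-1}-1\le t\le\frac{pe}{p-1},\qquad 1\le m<e,\quad\text{where }m=t+1-e.
\]
\end{lemma}

\begin{proof}
If $e<p$, then $K$ is tame and the cyclotomic $\Z_p$-extension has $t=e$. Let $e\ge p$. Then the bounds on $m$ follow from those on $t$. Let $t_*$ be the largest integer less than $\frac{pe}{p-1}$; it is prime to $p$. Write $U^s$ for the groups of higher units. We use three standard facts \cite[Chapter III, \S2]{FV02}:
\begin{itemize}
\item a ramified cyclic extension of degree $p$ has break at most $\frac{pe}{p-1}$;
\item the equation $Y^p-Y=\pi^{-t_*}$ defines such an extension with break $t_*$;
\item if $\mu_p\subset K$, the Kummer classes with break at least $t_*$ are those outside $U^2K^{\times p}$.
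\end{itemize}
It suffices to find a character of order $p$, with break at least $t_*$, that lifts to $H^1(K,\Z_p)$.

Suppose that $p-1\nmid e$. Then the inertia group of $K(\mu_p)/K$ acts nontrivially on $\mu_p$. It acts trivially on the Brauer group of $K(\mu_p)$, which is the character group of the residue field. So $H^2(K,\Z/p)=0$, and every character lifts.

Suppose that $k$ is finite. By local duality every character lifts unless $\mu_p\subset K$, and in that case the characters that lift form a subgroup of index at most $p$. This subgroup is not contained in $U^2K^{\times p}$, which has index at least $p^2$.

Suppose finally that $p-1\mid e$ and that $k$ is infinite. We use Soul\'e's twisting construction. Let $L$ be the maximal unramified subextension of $K(\mu_{p^\infty})/K$; it contains $\mu_p$. Let $(y_r)$ be a norm-compatible system of principal units in the fields $K(\mu_{p^r})$, for large $r$, and let $y\in L$ be its norm. The corestrictions to $K$ of the classes $y_r\otimes\zeta_{p^r}^{\otimes-1}$ define an element of $H^1(K,\Z_p)$. Its reduction modulo $p$, restricted to $L$, is the Kummer class of
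\[
\prod_{s\in\Gal(L/K)}s(y)^{\omega(s)^{-1}},
\]
where $\omega$ is the cyclotomic character modulo $p$.

By the theory of the field of norms \cite{Win83}, such systems surject onto $U^1/U^2$ of any sufficiently high layer. The norm maps act on $U^1/U^2\cong k_L$ by nonzero additive polynomials \cite[Chapter V, \S3]{Ser79}. So the classes of the elements $y$ are the values of a nonzero additive polynomial $Q$. Automorphisms of an infinite field are algebraically independent, so $\sum_s\omega(s)^{-1}s(Q(\alpha))\ne0$ for some $\alpha\in k_L$. For the corresponding $y$, the product above lies in $U^1\setminus U^2$, and so has break $t_*$.
\end{proof}

Fix such an extension and a topological generator $\gamma$ of its Galois group. Let $K_i$ be the layer of degree $p^i$ and $R_i$ its ring of integers. In a totally ramified cyclic $p$-extension of $K$, an upper break $v\ge\frac{e}{p-1}$ is followed by $v+e$ \cite{Mar71}. Therefore $K_{i+1}/K_i$ has break $t_i=t+e(p+\dots+p^i)$, and
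\begin{equation}\label{breaks}
(p-1)(t_i+1)\ge ep^{i+1},\qquad t_i\ge p^it,\qquad t_i\ge e\,\frac{p^{i+1}-1}{p-1}.
\end{equation}
The first inequality says that $p$ divides the different of $K_{i+1}/K_i$. So Tate's normalized trace is an $R_i$-linear, $\gamma$-equivariant projection
\[
\psi_i=p^{-1}\Tr\colon R_{i+1}\to R_i .
\]
Let $\nu$ be the largest integer with $p^{i+1}\nu\le(p-2)t_i+1$ for all $i\ge0$. By \eqref{breaks} and the bound on $t$,
\begin{equation}\label{nu}
\max\bigl(1,\lfloor(p-2)t/p\rfloor\bigr)\le\nu\le e .
\end{equation}

\begin{lemma}\label{trace}
\begin{enumerate}
\item The Frobenius of $R_{i+1}/p$ has image $R_i/p$.
\item If $y\in\ker\psi_i$ and $(\gamma^{p^i}-1)y\in pR_{i+1}$, then $y\in\pi^\nu R_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sum_{r\le p} b_rY^r$ be the minimal polynomial over $R_i$ of a uniformizer $\varpi$ of $R_{i+1}$. The nonzero terms $rb_r\varpi^{r-1}$ have distinct valuations, and their sum generates the different. So $p$ divides $b_r$ for $0<r<p$. Hence $\varpi^p$ is congruent modulo $p$ to the uniformizer $-b_0$ of $R_i$.

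(2) The group $\ker\psi_i$ is saturated in $R_{i+1}$. It is a torsion-free $\Z_p[\zeta_p]$-module on which $\zeta_p$ acts as $\gamma^{p^i}$. Hence $y\in(\gamma^{p^i}-1)^{p-2}\ker\psi_i$. The operator $\gamma^{p^i}-1$ raises valuations in $K_{i+1}$ by at least $t_i$, and it maps $R_{i+1}$ into valuations at least $t_i+1$. So $y$ has valuation at least $(p-2)t_i+1$.
\end{proof}

\subsection{Interpolating the Galois action}
By Lemma \ref{trace}(1), there are uniformizers $\pi_i\in R_i$ with $\pi_0=\pi$ and $\pi_{i+1}^p\equiv\pi_i\bmod p$. Let $\theta_i\colon\fS\to R_i$ be the map that sends $u$ to $\pi_i$ and is $\varphi_k^{-i}$ on $W(k)$. Then
\[
\theta_{i+1}(z)^p\equiv\theta_i(z)\bmod p\qquad(z\in\fS).
\]
Modulo $p$, the $\theta_i$ identify $k[[u]]$ with the inverse limit of the rings $R_i/p$ along Frobenius. So $\gamma$ induces a $k$-linear automorphism $\bar\sigma$ of $k[[u]]$. Applying $\theta_1$ shows that $\bar\sigma(u)-u$ has order $t+1=e+m$.

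For a lift $g\in\fS$ of $\bar\sigma(u)$, let $\sigma$ be the $W(k)$-linear automorphism with $\sigma(u)=g$, and put
\[
\eta_i=\gamma(\pi_i)-\theta_i(g)\in pR_i .
\]
The maps $\gamma\theta_i$ and $\theta_i\sigma$ are congruent modulo $\eta_i$.

\begin{proposition}\label{approx}
The $\pi_i$ and $g$ can be chosen so that $\eta_i\in p^2\pi^\nu R_i$ for all $i\ge0$.
\end{proposition}

\begin{proof}
We will change each $\pi_i$, including $\pi_0$, by multiples of $p$. This does not affect $\bar\sigma$. At the end we restore $\pi_0=\pi$ by changing the coordinate $u$ by a multiple of $p$, which preserves the congruences between $\gamma\theta_i$ and $\theta_i\sigma$.

Let $N_i=\gamma-\theta_i(g')$. It acts on $R_i$ and on $R_{i+1}$, and it commutes with $\psi_i$. On $k[[u]]$, put $N=\bar\sigma-g'$ and $N^{(p)}=\bar\sigma-(g')^p$. Modulo $p$ we have $\theta_iN=N_i\theta_i$ and $\theta_{i+1}N^{(p)}=N_i\theta_{i+1}$.

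Let $\varphi$ be a Frobenius lift. Put $\Delta=\sigma\varphi(u)-\varphi\sigma(u)\in p\fS$, and write $\theta_{i+1}\varphi(u)=\pi_i+py$. Suppose that $\eta_{i+1}\in p^sR_{i+1}$, with $s=1$ or $2$. Then $\gamma\theta_{i+1}$ and $\theta_{i+1}\sigma$ agree modulo $p^{s+1}$ on $\varphi(u)$. Expanding $\theta_{i+1}\varphi(g)$ by Taylor's formula gives
\begin{equation}\label{key}
\eta_i+pN_i(y)\equiv\theta_{i+1}(\Delta)+p^2\theta_i(g''/2)\,y^2\pmod{p^{s+1}}.
\end{equation}
This stays valid if we change $\pi_i$ by a multiple of $p$ and keep $\theta_{i+1}$.

\emph{Step 1: we arrange that $\eta_i\in p^2R_i$.}
Take $\varphi(u)=u^p$, and let $D\in k[[u]]$ be the class of $\Delta/p$. Choose $h_i\in k[[u]]$ with $\theta_i(h_i)=\eta_i/p$ in $R_i/p$. By \eqref{key} with $s=1$,
\begin{equation}\label{D}
h_i^p-D\in N^{(p)}k[[u]]+u^{ep^{i+1}}k[[u]].
\end{equation}
Subtract this from the same relation for $i+1$, and apply $\theta_{i+1}$. We find $\theta_i(h_{i+1}-h_i)\in N_i(R_{i+1}/p)$. Applying $\psi_i$ gives $\theta_i(h_{i+1}-h_i)\in N_i(R_i/p)$. So there are $z_i\in k[[u]]$ with
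\[
h_{i+1}-h_i\in u^{ep^i}z_i+Nk[[u]].
\]
Then $h=h_0+\sum_iu^{ep^i}z_i$ satisfies $\theta_i(h_i-h)\in N_i(R_i/p)$ for all $i$. After adding $p$ times a lift of $h$ to $g$, we have $\eta_i\in pN_i(R_i)+p^2R_i$. Adding $pz$ to $\pi_i$ changes $\eta_i$ by $pN_i(z)$ modulo $p^2$. So we can make $\eta_i\in p^2R_i$ for all $i$.

\emph{Step 2: we find a Frobenius lift with $\Delta\in p^2\fS$.}
For the new $g$, the relation \eqref{D} holds with $h_i=0$. The image of $N^{(p)}$ is closed, because $k[[u]]$ is a linearly compact $k$-vector space. So this image contains $D$. Adding $pz$ to $\varphi(u)$ changes $D$ by $N^{(p)}(z)$. Hence there is a Frobenius lift $\varphi$ with $\Delta=p^2D_2$ and $D_2\in\fS$. Put $f=\varphi(u)$.

\emph{Step 3: we change the uniformizers again.}
Put $\tilde\pi_i=\psi_i\theta_{i+1}(f)$. Then $\tilde\pi_i\equiv\pi_i\bmod p$, and $\theta_{i+1}(f)=\tilde\pi_i+py_i$ with $y_i\in\ker\psi_i$. Let $\tilde\theta_i$, $\tilde\eta_i$ and $\tilde N_i$ be formed with $\tilde\pi_i$. Apply $\psi_i$ to \eqref{key} with $s=2$:
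\begin{equation}\label{third}
\tilde\eta_i\equiv p^2\bigl(\psi_i\theta_{i+1}(D_2)+\theta_i(g''/2)\,\psi_i(y_i^2)\bigr)\pmod{p^3}.
\end{equation}
Comparing with \eqref{key} shows that $\tilde N_i(y_i)\in pR_{i+1}$, that is, $\gamma(y_i)\equiv\theta_i(g')y_i\bmod p$. By the chain rule,
\[
\gamma^{p^i}(y_i)\equiv\theta_i\bigl((\sigma^{p^i}(u))'\bigr)\,y_i\bmod p.
\]
Applying $\theta_{i+1}$ shows that $\bar\sigma^{p^i}(u)-u$ has order at least $\min(t_i+1,ep^{i+1})>ep^i$. So the factor on the right is $1$ modulo $p$. Lemma \ref{trace}(2) now gives $y_i\in\pi^\nu R_{i+1}$. In particular, the second term in \eqref{third} lies in $p^2\pi^\nu R_i$.

\emph{Step 4: we remove the first term in \eqref{third}.}
Define $C\colon k[[u]]\to k[[u]]$ by $C(\sum_{r<p}u^rz_r^p)=z_{p-1}$. For any Frobenius lift $\phi$, the trace of the finite free map $\phi\colon\fS\to\fS$ satisfies
\begin{equation}\label{cartier}
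p^{-1}\Tr_\phi(z)\equiv C\bigl(z\,\phi(u)'/p\bigr)\pmod p .
\end{equation}
Indeed, the minimal polynomial of $u$ over $\phi(\fS)$ has the form $Q(Y)=Y^p-\phi(u)+pQ_1(Y,\phi(u))$. Differentiating the identity $Q(u)=0$ gives $Q'(u)\equiv\phi(u)'\bmod p^2$. By Euler's formula, $\Tr_\phi(z)$ is the coefficient of $u^{p-1}$ in $zQ'(u)$. This proves \eqref{cartier}.

Lift $y_i$ along $\theta_{i+1}$ to $v_i\in u^{p^{i+1}\nu}\fS$, and let $\phi$ be the Frobenius lift with $\phi(u)=f-pv_i$. Then $\theta_{i+1}\phi=\tilde\theta_i$, so $R_i\to R_{i+1}$ is the base change of $\phi$ along $\tilde\theta_i$. By \eqref{cartier},
\[
\psi_i\theta_{i+1}(D_2)\equiv\theta_i\bigl(C(D_2f'/p)\bigr)-\theta_i\bigl(C(D_2v_i')\bigr)\pmod p .
\]
Modulo $p$, the series $v_i'$ is divisible by $u^{p^{i+1}\nu}$, so the last term is divisible by $\pi^\nu$. The series $C(D_2f'/p)$ does not depend on $i$. Add $p^2$ times a lift of it to $g$. Then $\tilde\eta_i\in p^2\pi^\nu R_i$ for all $i$.
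\end{proof}

From now on the $\pi_i$ are those of Proposition \ref{approx}.

\begin{lemma}\label{witt}
There is $x\in W(\fS)$ with $x_0=u$ and $\theta_i(w_i(x))=\pi$ for all $i$. The element $P_i=w_i(E(x))$ generates $\ker\theta_i$. For any lift $g$ of $\bar\sigma(u)$,
\[
\theta_i\bigl(\sigma(w_i(x))-w_i(x)\bigr)\in p^i\eta_iR_i .
\]
\end{lemma}

\begin{proof}
Choose Frobenius lifts $\varphi_i$ with $\theta_{i+1}\varphi_i=\theta_i$. We construct $x$ inductively so that $w_{i+1}(x)=\varphi_i(w_i(x))$. This is possible because
\[
\varphi_i\bigl(w_i(x_0,\dots,x_i)\bigr)\equiv w_{i+1}(x_0,\dots,x_i,0)\bmod p^{i+1}.
\]
Then $\theta_i(w_i(x))=\pi$, so $P_i\in\ker\theta_i$. Since $P_i\equiv u^{ep^i}\bmod p$, it generates the kernel. Finally, $\theta_i\sigma$ and $\gamma\theta_i$ are congruent modulo $\eta_i\in pR_i$. So they agree modulo $p^i\eta_i$ on $w_i(x)=\sum_jp^jx_j^{p^{i-j}}$.
\end{proof}

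Since $e\ge2$, for any $x\in W(\fS)$ with $x_0=u$ the constant term of $P_i$ is $p$ times a unit. Thus $E(x)$ is distinguished, and $P_i$ is a unit times an Eisenstein polynomial of degree $ep^i$. For $i\ge1$, the difference $P_i-E^{p^i}$ is $p$ times a unit.

\subsection{An exact solution}\label{exact}
Assume condition (2) of Theorem \ref{main}, and put $\ell=m+d$. By \eqref{nu},
\[
e+\nu-m\ \ge\ 2e-1-\lceil 2t/p\rceil\ \ge\ 2e-1-\lceil 2e/(p-1)\rceil\ \ge\ d .
\]
Since also $d\ge e-1$, we have
\begin{equation}\label{ell}
e\le e+m-1\le\ell\le e+\nu .
\end{equation}

\begin{lemma}\label{linear}
Let $b\in\OK$ have valuation $\ell$, and let $b_1\in b(1+\pi R_i)$. Then the image of the $\OK$-linear operator $\gamma-1-b_1$ on $R_i$ contains $\pi^\ell R_i$.
\end{lemma}

\begin{proof}
We have $R_i=\OK\oplus\bigoplus_{j<i}\ker\psi_j$. On $\ker\psi_j$, the element $\gamma$ acts as a primitive $p^{j+1}$-th root of unity, so $p(\gamma-1)^{-1}$ preserves $\ker\psi_j$. By Lemma \ref{trace}(2), its image lies in $\pi R_i$. Let $S$ be $-1$ on $\OK$ and $b(\gamma-1)^{-1}$ on each $\ker\psi_j$. Since $p$ divides $b$, the map $S$ sends $\ker\psi_j$ into $\pi R_i$. Hence $b^{-1}(\gamma-1-b_1)S$ is an endomorphism of $R_i$ congruent to the identity modulo $\pi$. It is therefore bijective.
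\end{proof}

\begin{proposition}\label{solve}
Take $g$ as in Proposition \ref{approx}. For each $i\ge0$ there is $\tilde z\in\fS$ with $\tilde z\equiv w_i(x)\bmod p^{i+1}$ such that $E^{(i)}(\tilde z)$ divides $\sigma(\tilde z)-\tilde z$.
\end{proposition}

\begin{proof}
Fix $i$. To lighten notation, write $z=w_i(x)$, $\theta=\theta_i$, $P=P_i$, and $E$ for $E^{(i)}$.

Let $F^r\subset\fS$ be the ideal generated by the $p^jz^s$ with $je+s\ge r$. It is extended from the filtration of $W(k)[[z]]$ by a Gauss valuation, and $\fS$ is free over $W(k)[[z]]$. Hence, for $r\ge0$,
\[
\theta(F^r)=\pi^rR_i,\qquad F^r\cap\ker\theta=PF^{r-e}.
\]

We first record an estimate for $E=\sum_s\alpha_sT^s$. The nonzero terms of $E'(\pi)$ have distinct valuations, so each $s\alpha_sz^{s-1}$ lies in $F^d$. For $z_1\equiv z_2\equiv z\bmod p$, we claim that
\begin{equation}\label{taylor}
E_1(z_1,z_2)\equiv E'(z)\bmod F^{d+1}.
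\end{equation}
Indeed, the difference is a sum of multiples of the elements $\binom sl\alpha_sz^{s-l}p^{l-1}$ with $2\le l\le s\le e$. The weight of such an element exceeds that of $s\alpha_sz^{s-1}$ by at least $(l-1)(e-1)-e\,v_p(l)$. This is positive, because $p\mid l$ forces $e\ge3$ and $l-1\ge2v_p(l)$.

By Lemma \ref{witt} and \eqref{ell}, we can write
\[
\sigma(z)-z=Pc+p^i\eta,\qquad c\in\fS,\quad\eta\in p^2F^\nu\subset pF^\ell .
\]
Modulo $p$, the element $c$ is the $p^i$-th power of $(\bar\sigma(u)-u)/u^e$, a series of order $m<e$. So $c\in F^m$, and $\theta(c)$ is congruent modulo $p$ to an element of $\OK$ of valuation $m$. Thus Lemma \ref{linear} applies to $b_1=\theta(cE'(z))$. Also $\sigma(z)-z\in F^{e+m}$, so $\sigma$ preserves each $F^r$. If $i=0$, then $z=u$, and even $(\sigma-1)F^r\subset F^{r+e+m-1}$.

We now improve the solution step by step. Suppose that for some $r\ge0$ we have $z_1\equiv z\bmod p^{i+1}$ and $c_1\equiv c\bmod p$ with
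\[
\sigma(z_1)-z_1-E(z_1)c_1=p^i\xi,\qquad\xi\in pF^{r+\ell}.
\]
The pair $(z,c)$ satisfies this for $r=0$. By Lemma \ref{linear}, choose $y\in pF^r$ with $(\gamma-1-b_1)\theta(y)=-\theta(\xi)$. Put
\[
Z=\xi+(\sigma-1)y-cE'(z)y .
\]
Then $\theta(Z)=\theta\sigma(y)-\gamma\theta(y)$. This lies in $p^3\pi^{\nu+r-1}R_i$, which is contained in $p\pi^{r+\ell+1}R_i$ by \eqref{ell}. Hence
\[
Z=P\kappa+Z_1,\qquad Z_1\in pF^{r+\ell+1}.
\]
Since $Z\in pF^r$, we have $\kappa\in pF^{r-e}$. If $i=0$, then $Z\in pF^{r+e+m-1}$, and so $\kappa\in pF^{r+m-1}$. In either case $p^{i+1}\kappa\in pF^{r+m+1}$.

Put $z_2=z_1+p^iy$ and $c_2=c_1+p^i\kappa$. Then $p^{-i}\bigl(\sigma(z_2)-z_2-E(z_2)c_2\bigr)$ equals
\[
Z_1+\bigl(cE'(z)-c_1E_1(z_1,z_2)\bigr)y-\kappa\bigl(E(z_2)-P\bigr).
\]
By \eqref{taylor}, the coefficient of $y$ lies in $F^{\ell+1}$, and $E(z_2)-P\in p^{i+1}F^d$. So all three terms lie in $pF^{r+\ell+1}$, and we may repeat the step with $r+1$. The corrections $y$ and $\kappa$ tend to $0$ in the $\mathfrak m$-adic topology. The limit is the required $\tilde z$.
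\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(2)}]
By Dwork's lemma, the elements $\tilde z$ of Proposition \ref{solve} are the ghost components of a Witt vector. We rename it $x$, and we take $x_0$, which is congruent to $u$ modulo $p$, as the new coordinate $u$. Now $P_i$ divides $\sigma(w_i(x))-w_i(x)$ for all $i$.

For $i=0$ this says that $\sigma(u)=u+aE$, where $a$ has order $m$ modulo $p$. In particular $a\in\mathfrak m\setminus p\fS$. For $i\ge1$, the prime element $P_i$ has order $ep^i>m$ modulo $p$, so it does not divide $a$. Hence $P_i$ divides $\partial(w_i(x))$ for all $i$. Lemma \ref{ghost} and Theorem \ref{class} finish the proof.
\end{proof}

\subsection{Arbitrary ramification}
We now make no assumption on $d$. We need a standard fact about ideals with divided powers.

\begin{lemma}\label{pd}
Let $\mathfrak b$ be an ideal in a $p$-torsion free ring, generated by elements $y$ with $y^p\in p\mathfrak b$. For any $y_i\in\mathfrak b$, the sequence $(p^iy_i)$ is the ghost vector of an element of $W(\mathfrak b)$.
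\end{lemma}

\begin{proof}
Every $z\in\mathfrak b$ satisfies $z^p\in p\mathfrak b$, and so $z^{p^j}\in p^j\mathfrak b$ for all $j$. Define the components recursively by $z_i=y_i-\sum_{j<i}z_j^{p^{i-j}}/p^{i-j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case \textup{(3)}]
The case $e=1$ is part of (1). For $e\ge2$, take $g$ from Proposition \ref{approx} and $x$ from Lemma \ref{witt}.

Add to $g$ an element of $p^2u^{p\nu}\fS$ to make $\eta_1=0$. We still have $\eta_0\in p^2\pi^\nu\OK$. Since $\theta_0(P_1)$ is $p$ times a unit, we can then add an element of $pP_1u^\nu\fS$ to make $\eta_0=0$ as well. After these changes,
\[
\eta_i\in p\pi_i^{pe+\nu}R_i\qquad(i\ge2).
\]

As $\eta_0=0$, we have $\sigma(u)=u+aE$, where $a$ has order $m$ modulo $p$. For $i\ge1$, the element $\theta_i(a)$ has $\pi_i$-adic valuation $m$. Put $r=pe+\nu-m$. Lemma \ref{witt} gives $y_i,z_i\in\fS$ with
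\[
\partial(w_i(x))=P_iy_i+p^{i+1}u^rz_i,\qquad y_0=1,\quad z_0=z_1=0 .
\]
By Lemma \ref{pd} for the ideal $p\epsilon B$, there is $\zeta\in W(\epsilon B)$ with ghost components $p^{i+1}u^rz_i\epsilon$. By Lemma \ref{ghost},
\[
\tau(x)-x=E(x)c+\zeta,\qquad c\in W(\epsilon B),\quad c_0=\epsilon .
\]
It remains to divide $\zeta$ by $E(x)$ in $W(B_n)$.

Since $n\le p^2$, for $i\ge2$ we have $P_i=pv_i$ in $\fS_n$, with $v_i$ a unit. So we need an element $\tilde c\in W(\epsilon B_n)$ whose ghost components are $0$ for $i\le1$ and $p^iu^rz_iv_i^{-1}\epsilon$ for $i\ge2$. We apply Lemma \ref{pd} to the ideal $\mathfrak b=(p,u^r)\epsilon$ of $B_n$. Its hypothesis is clear for the generator $p\epsilon$. For the other generator,
\[
(u^r\epsilon)^p=u^{pr}a^{p-1}\epsilon\ \in\ p\mathfrak b+u^{p^2e+p\nu-m}\epsilon B_n .
\]
We have $p\nu\ge m$. This is clear from \eqref{nu} if $m\le p$. If $m>p$, then $t=e+m-1\ge2m$ gives $p\nu>(p-2)t-p\ge2m-p>m$. Moreover $u^{p^2e}\equiv E^{p^2}\bmod p^2$, so $u^{p^2e}\in p^2\fS_n$. Thus $(u^r\epsilon)^p\in p\mathfrak b$, and $\tilde c$ exists.

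The pair $(x,c+\tilde c)$ is a twisted chart of $X_n^\Prism$, and Theorem \ref{class} applies.
\end{proof}

\end{document}
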